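\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Condition}{Condition}
\renewcommand{\theCondition}{C\arabic{Condition}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{An Elementary Proof of Well-Posedness and Stability for Stochastic
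Delay Equations with Singular Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent\textbf{Abstract}\\
We give a short proof of Bachmann's theorem on stochastic delay differential
equations with singular drift and Sobolev diffusion coefficient. Gaussian
kernel bounds and an integration by parts take the place of parabolic maximal
regularity. We also show that in dimension one the stability estimate needs
the spatial integrability exponent to be at least two.
\end{abstract}

\section{Introduction and Main Results}
The subject of this paper is the equation
\begin{equation}\label{deq}
\dd X(t)=V(t,X_t)\dd t+b(t,X(t))\dd t+\sigma(t,X(t))\dd W(t).
\end{equation}
Here $r>0$ is fixed, $X_t=X(t+\cdot)$ is an element of
$\Co:=C([-r,0],\R^d)$, and the maps $V:\R_{\geq0}\times\Co\to\R^d$,
$b:\R_{\geq0}\times\R^d\to\R^d$ and
$\sigma:\R_{\geq0}\times\R^d\to\R^{d\times d}$ are Borel measurable.

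For $V=0$, the theory begins with Zvonkin \cite{Zvonkin} and Veretennikov
\cite{Ver}. Krylov and R\"ockner \cite{KR} treated additive noise and
$b\in L^q(\R_{\geq0};L^p(\R^d))$ with
\begin{equation}\label{pq}
\eps:=1-\frac dp-\frac2q>0.
\end{equation}
Zhang \cite{Zhang} admitted Sobolev diffusion coefficients, and his result was
developed further in \cite{XXZZ,GL}. Bachmann \cite{Bachmann} added the delay
term. Related equations were studied by Huang \cite{Huang} and, with infinite
memory, by Wang, Yuan and Zhao \cite{WYZ}. The proofs in
\cite{Zhang,XXZZ,GL,Bachmann,WYZ} all rest on maximal $L^q(L^p)$-regularity
for parabolic equations with variable coefficients. That theorem gives
$\nabla^2u\in L^q(L^p)$ for the function $u$ in Zvonkin's transformation
$x+u(t,x)$.

Our approach keeps the transformation but asks much less of $u$. It is enough
to bound the $L^2$-averages of $\nabla^2u$ over parabolic cylinders, and this
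can be done by integrating by parts. Nor does $u$ have to be an exact
solution. One explicit Gaussian operator gives smooth approximate solutions,
and it also gives the Krylov-type estimate. As a result we need no singular
integrals, no Aleksandrov--Krylov estimate, no parabolic embedding theorem and
no It\^o formula for Sobolev functions. We also do without the stochastic
Gronwall lemma and the well-posedness theorem for $V=0$. The classical facts
that we quote are stated in Appendix \ref{tools}.

The individual devices are known. The Gaussian operator is Levi's parametrix
\cite{Friedman}, which Bass and Perkins \cite{BP} applied to martingale
problems. Lemma \ref{heat}(c) is the usual estimate for Kato class drifts
(cf.\ \cite{QZhang}). Lemma \ref{energy} is a Caccioppoli-type inequality;
Krylov \cite{Krylov} uses Morrey norms and integration by parts in a different
approach to strong solutions. The maximal function $\psi^\#$ is Calder\'on's
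\cite{Calderon}, and we use it as in \cite{CDL,Zhang}. The stopping time
iteration in Section \ref{secuniq} follows Galeati and Ling
\cite[Section 2.2]{GL}.

\begin{Notation}
We write $\abs{\cdot}$ for the Euclidean norm of vectors and tensors,
$\norm{\cdot}_p$ for the norm of $L^p(\R^d)$, $\norm{\cdot}_\infty$ for the
supremum norm and $\norm{\cdot}_{L^m}$ for the norm of $L^m(\Omega)$. Balls
are denoted by $B_\rho(x)$, and $\M$ is the centered Hardy--Littlewood maximal
operator in the space variable. Finally,
$$L^q_p(S,T):=L^q([S,T];L^p(\R^d)),\qquad a:=\sigma\sigma^\top,\qquad
\Lo:=\partial_t+\tfrac12\,a:\nabla^2+b\cdot\nabla.$$
\end{Notation}

The hypotheses are those of \cite{Bachmann}.
\begin{Condition}\label{C1}
There are $p,q\in(1,\infty)$ with \eqref{pq} such that
$b\in L^q(\R_{\geq0};L^p(\R^d))$.
\end{Condition}
\begin{Condition}\label{C2}
For some $\kappa\geq1$ one has $\kappa^{-1}I\leq a\leq\kappa I$ everywhere.
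The maps $\sigma(t,\cdot)$ are uniformly continuous, locally uniformly in $t$.
\end{Condition}
\begin{Condition}\label{C3}
The weak spatial gradient $\nabla\sigma$ lies in $L^q_p(0,T)$ for all $T>0$.
\end{Condition}
\begin{Condition}\label{C4}
One has $\abs{V(t,x)}\leq g(\norm{x}_\infty)$ for a non-decreasing
$g:\R_{\geq0}\to\R_{\geq0}$ with $g(y)/y\to0$ as $y\to\infty$.
\end{Condition}
\begin{Condition}\label{C5}
The maps $V(t,\cdot)$ are Lipschitz continuous with a common constant $K$.
\end{Condition}

\begin{Definition}
Let $W$ be a $d$-dimensional Brownian motion on a stochastic basis
$(\Omega,\F,\Prob,(\F_t))$ with the usual conditions. Let $\tau$ be a stopping
time and $\xi$ an $\F_0$-measurable random element of $\Co$. Then
$\Sol^\tau(\xi)$ is the set of continuous adapted processes $X$ with $X_0=\xi$
and $\int_0^{t\wedge\tau}\abs{b(s,X(s))}\dd s<\infty$ a.s.\ for all $t$ which
satisfy \eqref{deq} on $[0,\tau]$.
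\end{Definition}

We prove the following theorem, which is Theorem 1.4 of \cite{Bachmann}.
\begin{Theorem}\label{main}
Let \ref{C1}--\ref{C5} hold.
\begin{enumerate}
\item[(i)] Any two elements of $\Sol^\tau(\xi)$ agree on $[0,\tau]$ almost
surely. For every $\xi$ there is a global strong solution, and its paths are
a.s.\ $\alpha$-H\"older continuous on $[0,T]$ for all $T>0$ and $\alpha<1/2$.
\item[(ii)] Let $p\geq2$, which follows from \eqref{pq} unless $d=1$. Let
$\gamma\geq1$ and $T,R>0$, and let $x,\hat x\in\Co$ have norm at most $R$.
Then all $X\in\Sol^T(x)$ and $\hat X\in\Sol^T(\hat x)$ satisfy
$$\E\sup_{0\leq t\leq T}\norm{X_t-\hat X_t}_\infty^\gamma
\leq C\norm{x-\hat x}_\infty^\gamma,$$
where $C$ depends only on $\gamma,T,R,d,p,q,\kappa,K,g$,
$\norm{b}_{L^q_p(0,T)}$ and $\norm{\nabla\sigma}_{L^q_p(0,T)}$.
\end{enumerate}
\end{Theorem}

In \cite{Bachmann} the requirement $p\geq2$ is not stated. It enters there
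through Krylov's estimate with exponent $p/2$, and it cannot be dropped.
\begin{Theorem}\label{counter}
Let $d=1$, $V=b=0$ and $\sigma(t,x)=1+\min(\abs{x}^{1/2},1)$. Then
\ref{C1}--\ref{C5} hold for all $p\in(1,2)$ and $q$ with \eqref{pq}. However,
the solutions $X^z$ with constant initial segments $z$ satisfy
$$\limsup_{z\downarrow0}z^{-\gamma}\,\E\norm{X^z_r-X^0_r}_\infty^\gamma=\infty
\qquad\text{for every }\gamma\geq1.$$
\end{Theorem}

\begin{Remark}
Sections \ref{secex} and \ref{secuniq} prove Theorem \ref{main} for $p\geq2$.
Appendix \ref{corner} is needed only for $d=1$ and $p<2$, where it proves part
(i) and Theorem \ref{counter}. Of the continuity assumption in \ref{C2} we use
only that each $\sigma(t,\cdot)$ is continuous. Accordingly, our constants do
not involve a modulus of continuity.
\end{Remark}

\section{Existence}\label{secex}
From now on \ref{C1}--\ref{C5} are in force and a horizon $T_0>0$ is fixed. Put
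$$h(t):=\norm{b(t)}_p+\norm{\nabla\sigma(t)}_p.$$
The letter $C$ stands for constants depending only on $d,p,q,\kappa,T_0$ and a
bound for $\norm{h}_{L^q[0,T_0]}$. From Subsection \ref{secexp} on they may
also depend on $K,g,R$. Functions on a subinterval of $[0,T_0]$ are extended
by zero, and $\norm{f}$ is the norm of $L^q_p(0,T_0)$.

For the cylinders $Q_\rho=[t_0,t_0+\rho^2]\times B_\rho(x_0)$ define the
Morrey norm
$$[f]:=\sup_{0<\rho\leq1}\ \sup_{t_0,x_0}\ \rho^{-d-\eps}\int_{Q_\rho}\abs{f}.$$
Since $q>2$, H\"older's inequality gives
\begin{gather}
[f\1_{[s,t]}]\leq C(t-s)^{1/2}\norm{f},\label{mor1}\\
\int_{Q_\rho}\abs{f}^2\leq C\rho^{d+2\eps}\norm{f}^2
\quad\text{and}\quad[\abs{f}^2]\leq C\norm{f}^2
\qquad\text{if }p\geq2.\label{mor2}
\end{gather}

\subsection{A Krylov-Type Estimate without Delay}
Fix $[S,T]\subset[0,T_0]$ of length $\delta\leq1$. Let $G_\theta$ be the
centered Gaussian density with covariance $2\kappa\theta I$. Put
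$P_\theta\psi:=G_\theta*\psi$ and $P_0\psi:=\psi$, so that
$\norm{P_\theta\psi}_\infty\leq C\theta^{-d/(2p)}\norm{\psi}_p$. Define
$$J_\alpha\varphi(s,x):=\int_s^T(t-s)^{-\alpha}P_{t-s}\abs{\varphi(t)}(x)\dd t,
\qquad\beta:=\frac12+\frac d{2p}=1-\frac1q-\frac\eps2.$$

\begin{Lemma}\label{heat}
For $\varphi\in L^q_p(S,T)$ and $s\in[S,T]$ one has
\begin{enumerate}
\item[(a)] $\norm{J_{1/2}\varphi(s)}_\infty+\norm{J_\beta\varphi(s)}_p
\leq C\delta^{\eps/2}\norm{\varphi}$,
\item[(b)] $\norm{J_0\varphi}_\infty\leq C\delta^{\eps/2}[\varphi]$,
\item[(c)] $J_0\big(hJ_\beta\varphi+\abs{b}J_{1/2}\varphi\big)
\leq C\delta^{\eps/2}J_0\varphi$ pointwise.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Both terms are at most $C\int_s^T(t-s)^{-\beta}\norm{\varphi(t)}_p\dd t$.
Apply H\"older's inequality.

(b) For $\rho^2/4\leq\theta\leq\rho^2$ one has
$G_\theta\leq C\rho^{-d}\,G_{2\rho^2}*\1_{B_\rho(0)}$. Hence the times $t$ with
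$\rho^2/4\leq t-s\leq\rho^2$ contribute at most $C\rho^\eps[\varphi]$ to
$J_0\varphi(s,x)$. Sum over $\rho=2^{-j}\delta^{1/2}$, $j\geq0$.

(c) Let $s<v<t$. As a function of $z$, the quotient
$G_{v-s}(x-z)G_{t-v}(z-y)/G_{t-s}(x-y)$ is a translate of $G_\theta$, where
$\theta=(v-s)(t-v)/(t-s)\leq t-v$. Therefore
$$P_{v-s}\big(\abs{b(v)}P_{t-v}\abs{\psi}\big)
\leq C\theta^{-d/(2p)}h(v)P_{t-s}\abs{\psi}.$$
Since $2\theta\geq\min(v-s,t-v)$, the left side of (c) at time $s$ is at most
$$C\int_s^T\Big(\int_s^th(v)\min(v-s,t-v)^{-\beta}\dd v\Big)
P_{t-s}\abs{\varphi(t)}\dd t.$$
By H\"older's inequality, the inner integral is at most $C\delta^{\eps/2}$.
\end{proof}

For $\eta\geq0$ and $s<t$, let $k_\eta=k_\eta(s,x;t,y)$ be the centered Gaussian
density with covariance $\eta I+\int_s^ta(v,y)\dd v$, evaluated at $x-y$. The
eigenvalues of this matrix lie in $[\theta/\kappa,\kappa\theta]$, where
$\theta=t-s+\eta$. Thus, for fixed $\alpha,j\geq0$,
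\begin{equation}\label{kernel}
\abs{x-y}^\alpha\abs{\nabla_x^jk_\eta}\leq C\theta^{(\alpha-j)/2}G_\theta(x-y).
\end{equation}
For $\varphi\in L^q_p(S,T)$ define
\begin{align*}
U_\eta\varphi(s,x)&:=\int_s^T\!\!\int k_\eta\,\varphi(t,y)\dd y\dd t,\\
H_\eta\varphi(s,x)&:=\int_s^T\!\!\int\Big(\tfrac12\big(a(s,x)-a(s,y)\big):
\nabla_x^2k_\eta+b(s,x)\cdot\nabla_xk_\eta\Big)\varphi(t,y)\dd y\dd t.
\end{align*}
Let $\eta>0$ and $\eta':=\eta/(2\kappa)$. Since
$\partial_sk_\eta=-\frac12a(s,y):\nabla_x^2k_\eta$ and $k_\eta=G_{\eta'}(x-y)$
at $t=s$, we have
\begin{equation}\label{ident}
\Lo U_\eta\varphi=-P_{\eta'}\varphi+H_\eta\varphi.
\end{equation}
Here $U_\eta\varphi$ is smooth in $x$ and absolutely continuous in $s$, and
$\int_S^T\norm{\partial_s\nabla^jU_\eta\varphi(s)}_\infty\dd s<\infty$ for all
$j$. The ordinary It\^o formula applies to such functions, as one sees by
mollifying in time.

Morrey's inequality gives $\abs{a(s,x)-a(s,y)}\leq Ch(s)\abs{x-y}^{1-d/p}$. So
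\eqref{kernel} implies, for all $\eta\geq0$,
\begin{gather}
\abs{U_\eta\varphi}\leq CP_\eta J_0\varphi,\qquad
\abs{\nabla U_\eta\varphi}\leq CP_\eta J_{1/2}\varphi,\label{Ubound}\\
\abs{H_\eta\varphi}\leq C_0hP_\eta J_\beta\varphi
+C_0\abs{b}P_\eta J_{1/2}\varphi,\label{Hbound}
\end{gather}
with a constant $C_0$. By Lemma \ref{heat}(a) and (c), we can fix
$\delta_0\in(0,1]$, depending on the same data as $C$, such that
$\delta\leq\delta_0$ implies
\begin{equation}\label{small}
C_0\sup_s\norm{J_\beta\varphi(s)}_p\norm{h}_{L^q[0,T_0]}
\leq\tfrac12\norm{\varphi},\qquad
\norm{H_\eta\varphi}\leq\tfrac12\norm{\varphi},\qquad
J_0H_0\varphi\leq\tfrac12J_0\varphi.
\end{equation}

\begin{Lemma}\label{approx}
Let $\delta\leq\delta_0$ and $f\in L^q_p(S,T)$. Put
$\varphi:=\sum_{n\geq0}H_0^nf$ and $u_\eta:=U_\eta\varphi$. Then
$\norm{\varphi}\leq2\norm{f}$ and
$$\norm{u_\eta}_\infty\leq C\delta^{\eps/2}[f],\qquad
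\norm{\nabla u_\eta}_\infty\leq C\delta^{\eps/2}\norm{f},\qquad
\lim_{\eta\downarrow0}\norm{\Lo u_\eta+f}=0.$$
\end{Lemma}
\begin{proof}
By \eqref{small} we have $\norm{\varphi}\leq2\norm{f}$ and
$J_0\varphi\leq2J_0f$. The two bounds now follow from \eqref{Ubound} and Lemma
\ref{heat}. For the limit, note that $f=\varphi-H_0\varphi$ and
$P_{\eta'}\varphi\to\varphi$. By \eqref{ident} it remains to show that
$H_\eta\varphi\to H_0\varphi$ in $L^q_p$.

Fix $s<t$. For $\eta\leq t-s$, the $y$-integral in $H_\eta\varphi$ is dominated
by a multiple of $(1+\abs{b(s)})P_{2(t-s)}\abs{\varphi(t)}\in L^p$. Hence it
converges in $L^p(\mathrm{d}x)$. For all $\eta$ its norm is at most
$Ch(s)(t-s)^{-\beta}\norm{\varphi(t)}_p$. Dominated convergence, first in $t$
and then in $s$, completes the proof.
\end{proof}

\begin{Lemma}\label{krylov}
Let $V=0$, $X\in\Sol^\tau(\xi)$ and $\delta\leq\delta_0$. For every Borel
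function $f\geq0$,
$$\E\Big[\int_{S\wedge\tau}^{T\wedge\tau}f(t,X(t))\dd t\,\Big|\,\F_S\Big]
\leq C\delta^{\eps/2}[f].$$
\end{Lemma}
\begin{proof}
By stopping, truncation and monotone convergence, we may assume that
$\int_0^{T\wedge\tau}\abs{b(t,X(t))}\dd t\leq n$ and $f\in L^q_p(S,T)$. Fix
$A\in\F_S$ with $\Prob(A)>0$, and define a finite measure on $[S,T]\times\R^d$ by
$$\mu(\psi):=\E\Big[\int_{S\wedge\tau}^{T\wedge\tau}\psi(t,X(t))\dd t\,\Big|\,A\Big].$$
It\^o's formula gives
\begin{equation}\label{ito}
\abs{\mu(\Lo U_\eta\varphi)}\leq2\norm{U_\eta\varphi}_\infty
\qquad(\eta>0,\ \varphi\in L^q_p(S,T)).
\end{equation}

We first show that $\mu$ is continuous on $L^q_p$. The number
$$N_\eta:=\sup\{\mu(P_{\eta'}\varphi):\varphi\geq0,\ \norm{\varphi}\leq1\}$$
is finite, because $P_{\eta'}$ maps $L^p$ to $L^\infty$. Let $\varphi\geq0$ and
$\norm{\varphi}\leq1$. Then $\norm{U_\eta\varphi}_\infty\leq C$ by
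\eqref{Ubound}, $J_0\leq J_{1/2}$ and Lemma \ref{heat}(a). By \eqref{Hbound}
and \eqref{small},
$$\abs{H_\eta\varphi}\leq P_{\eta'}\psi+C\abs{b},\quad\text{where }
\psi:=C_0hP_{\eta-\eta'}J_\beta\varphi\text{ has }\norm{\psi}\leq\tfrac12.$$
So \eqref{ident} and \eqref{ito} give $N_\eta\leq C+Cn+N_\eta/2$, and $N_\eta$
is bounded uniformly in $\eta$. Letting $\eta\to0$, we obtain
$\abs{\mu(\varphi)}\leq C(1+n)\norm{\varphi}$ for continuous $\varphi$ with
compact support. Hence $\mu$ has a density in the dual of $L^q_p$, and the
bound holds for all Borel $\varphi$.

Now take $u_\eta$ from Lemma \ref{approx}. By this continuity and \eqref{ito},
$$\mu(f)=-\lim_{\eta\downarrow0}\mu(\Lo u_\eta)\leq C\delta^{\eps/2}[f].$$
The constant depends neither on $n$ nor on $A$.
\end{proof}

\subsection{Exponential Estimates with Delay}\label{secexp}
In this subsection $V$ is general, $\tau\leq T_0$, $\norm{\xi}_\infty\leq R$ and
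$X\in\Sol^\tau(\xi)$. We put $X^*:=\sup_{-r\leq t\leq\tau}\abs{X(t)}$.

\begin{Lemma}\label{exp}
For every $\lambda>0$ there is a constant $C_\lambda$ such that, whenever
$[f]\leq1$,
$$\E\exp\Big(\lambda\int_0^\tau\abs{f(t,X(t))}\dd t+\lambda g(X^*)^2\Big)
\leq C_\lambda.$$
\end{Lemma}
\begin{proof}
Suppose first that $V=0$. Divide $[0,T_0]$ into $N$ equal intervals, so short
that Lemma \ref{krylov} bounds the conditional expectations for
$\lambda\abs{f}$ by $1/2$. Khas'minskii's lemma then gives
$\E\exp(\lambda\int_0^\tau\abs{f(t,X(t))}\dd t)\leq2^N$.

For $f=b$, \eqref{mor1} allows us to take $N\leq C(1+\lambda^2)$. By Chebyshev's
inequality, $\int_0^\tau\abs{b(t,X(t))}\dd t$ therefore has Gaussian tails. So
does the supremum of the martingale part of $X$, since $\sigma$ is bounded.
Hence $\E\exp(c(X^*)^2)\leq C$ for some $c\geq1/C$. By \ref{C4} we have
$\lambda g(y)^2\leq cy^2+C_\lambda$ for every $\lambda$, and the
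Cauchy--Schwarz inequality settles the case $V=0$.

In general, stopping and Fatou's lemma allow us to assume that $X^*$ is
bounded. Then $\vartheta(t):=\1_{t\leq\tau}\sigma(t,X(t))^{-1}V(t,X_t)$ is
bounded as well. By Girsanov's theorem there is a measure $\Q$ under which
$\tilde W:=W+\int_0^\cdot\vartheta\dd t$ is a Brownian motion, and $X$ solves
\eqref{deq} with $\tilde W$ and $V=0$. With
$M:=\int_0^\cdot\vartheta\cdot\mathrm{d}\tilde W$ we have
$$\Big(\frac{\mathrm{d}\Prob}{\mathrm{d}\Q}\Big)^2
=e^{2M(T_0)-4\langle M\rangle(T_0)}\,e^{3\langle M\rangle(T_0)}.$$
The square of the first factor has $\Q$-expectation one, and
$\langle M\rangle(T_0)\leq\kappa T_0g(X^*)^2$. Two applications of the
Cauchy--Schwarz inequality give, for any random variable $\Xi\geq0$,
$$\E\,\Xi\leq\big(\E_\Q\,\Xi^2\big)^{1/2}
\big(\E_\Q\,e^{6\kappa T_0g(X^*)^2}\big)^{1/4}.$$
If $\Xi$ is the exponential in the statement, the first case bounds both factors.
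\end{proof}

\begin{Corollary}\label{moments}
For $m\geq1$ and $0\leq s<t\leq T_0$,
\begin{align*}
\Big\lVert\int_{s\wedge\tau}^{t\wedge\tau}\abs{f(v,X(v))}\dd v\Big\rVert_{L^m}
&\leq C_m(t-s)^{1/2}\norm{f},\\
\norm{X(t\wedge\tau)-X(s\wedge\tau)}_{L^m}&\leq C_m(t-s)^{1/2}.
\end{align*}
\end{Corollary}
\begin{proof}
By \eqref{mor1}, the first bound follows from Lemma \ref{exp} applied to a
multiple of $f\1_{[s,t]}$. For the second, use the first with $f=b$, the
moments of $g(X^*)$ and the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{Weak Solutions}
\begin{Theorem}\label{weak}
Suppose that $[\abs{b}^2]<\infty$, which by \eqref{mor2} is the case if
$p\geq2$. Then \eqref{deq} has a weak solution on $[0,T_0]$ for every initial
law with bounded support.
\end{Theorem}
\begin{proof}
Skorokhod's theorem provides a weak solution of
$\mathrm{d}X=\sigma(t,X(t))\dd W$ with the required law of $X(0)$. We attach the
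initial segment by sampling from its conditional law given $X(0)$. Put
$$\vartheta(t):=\sigma(t,X(t))^{-1}\big(b(t,X(t))+V(t,X_t)\big).$$
Then $\abs{\vartheta(t)}^2\leq2\kappa(\abs{b(t,X(t))}^2+g(X^*)^2)$. Lemma
\ref{exp}, applied to the equation without drift, shows that $\vartheta$
satisfies Novikov's condition. Girsanov's theorem turns $X$ into a weak
solution of \eqref{deq} and leaves the law of $X_0$ unchanged.
\end{proof}

\section{Pathwise Uniqueness}\label{secuniq}
\begin{Theorem}\label{stab}
Let $p\geq2$, $\tau\leq T_0$ and $\gamma\geq1$. Let $X\in\Sol^\tau(\xi)$ and
$\hat X\in\Sol^\tau(\hat\xi)$, where
$\norm{\xi}_\infty,\norm{\hat\xi}_\infty\leq R$. Put $Z:=X-\hat X$ and
$Z^*(t):=\sup_{-r\leq s\leq t\wedge\tau}\abs{Z(s)}$. Then
$$\norm{Z^*(T_0)}_{L^\gamma}\leq C_\gamma\norm{Z^*(0)}_{L^\infty}.$$
\end{Theorem}

The proof requires control of the difference quotients of $\sigma$ and
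$\nabla u_\eta$. For a continuous function $\psi\in W^{1,1}_{loc}(\R^d)$,
possibly vector- or matrix-valued, set
$$\psi^\#(x):=\sup_{\ell>0}\frac1{\ell\,\abs{B_\ell(x)}}
\int_{B_\ell(x)}\abs{\psi(z)-\psi(x)}\dd z.$$
Averaging $\abs{\psi(x)-\psi(z)}+\abs{\psi(z)-\psi(y)}$ over the ball with
diameter $[x,y]$ gives, for all $x\neq y$,
\begin{equation}\label{lip}
\abs{\psi(x)-\psi(y)}\leq2^d\abs{x-y}\big(\psi^\#(x)+\psi^\#(y)\big).
\end{equation}
Integration along rays shows that the expression under the supremum is at most
the average over $\theta\in(0,1)$ of the mean of $\abs{\nabla\psi}$ on
$B_{\theta\ell}(x)$. It is also at most $2\norm{\psi}_\infty/\ell$. Hence, for
every $\rho>0$,
\begin{equation}\label{sharp}
\psi^\#\leq\M\abs{\nabla\psi},\qquad
\psi^\#(x)\leq\M\big(\1_{B_\rho(x)}\abs{\nabla\psi}\big)(x)
+2\norm{\psi}_\infty/\rho.
\end{equation}
For functions of $(t,x)$, the operation $\#$ acts on $x$. The next lemma is our
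substitute for maximal regularity.

\begin{Lemma}\label{energy}
If $p\geq2$, the functions of Lemma \ref{approx} satisfy
$\big[((\nabla u_\eta)^\#)^2\big]\leq C\norm{f}^2$ for all $\eta>0$.
\end{Lemma}
\begin{proof}
Assume $\norm{f}=1$, so that $\norm{\varphi}\leq2$. Fix a cylinder $Q_\rho$ with
$\rho\leq1$ and, without loss of generality, $t_0\in[S,T)$. All balls below are
centered at $x_0$. Put
$$t_1:=(t_0+2\rho^2)\wedge T,\qquad w:=U_\eta(\varphi\1_{t\leq t_1}).$$

The difference $u_\eta-w$ involves only times $t>t_1$. So on $Q_\rho$,
\eqref{kernel} and H\"older's inequality give
\begin{equation}\label{far}
\abs{\nabla^2(u_\eta-w)(s,x)}
\leq C\int_{t_1}^T(t-s)^{-1-d/(2p)}\norm{\varphi(t)}_p\dd t\leq C\rho^{\eps-1}.
\end{equation}
For $w$ we use \eqref{ident}, \eqref{Ubound}, \eqref{small} and Lemma
\ref{heat}(a) with $[t_0,t_1]$ in place of $[S,T]$. On this interval they give
\begin{equation}\label{near}
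w(t_1)=0,\qquad\abs{\nabla w}\leq C\rho^\eps,\qquad\norm{f_0}\leq C,
\end{equation}
where $f_0:=\partial_tw+\frac12a:\nabla^2w=\Lo w-b\cdot\nabla w$.

Choose $\zeta\in C_c^\infty(B_{3\rho})$ with $0\leq\zeta\leq1$, $\zeta=1$ on
$B_{2\rho}$ and $\abs{\nabla\zeta}\leq C/\rho$. Multiply the definition of $f_0$
by
$$\operatorname{div}(\zeta^2\nabla w)=\zeta^2\Delta w+2\zeta\nabla\zeta\cdot\nabla w$$
and integrate over $[t_0,t_1]\times\R^d$. The time derivative contributes
$\frac12\int\zeta^2\abs{\nabla w(t_0)}^2\geq0$. Write subscripts for spatial
derivatives and sum over repeated indices. The identity
$$w_{ij}w_{kk}-w_{ik}w_{jk}=(w_iw_{kk})_j-(w_iw_{jk})_k$$
and an integration by parts show that
$$\int\zeta^2a^{ij}w_{ij}\Delta w=\int\zeta^2a^{ij}w_{ik}w_{jk}
-\int(\zeta^2a^{ij})_jw_iw_{kk}+\int(\zeta^2a^{ij})_kw_iw_{jk}.$$
The first integral on the right is at least
$\kappa^{-1}\int\zeta^2\abs{\nabla^2w}^2$. With
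$$\Psi:=\1_{B_{3\rho}}\big(\abs{f_0}+(\rho^{-1}+\abs{\nabla\sigma})\abs{\nabla w}\big),$$
every remaining integrand is bounded by $C\Psi(\zeta\abs{\nabla^2w}+\Psi)$.
Young's inequality, \eqref{near} and \eqref{mor2} therefore yield
\begin{equation}\label{cacc}
\int_{t_0}^{t_1}\!\!\int_{B_{2\rho}}\abs{\nabla^2w}^2
\leq C\int_{t_0}^{t_1}\!\!\int\Psi^2\leq C\rho^{d+2\eps}.
\end{equation}

Finally, apply the first bound in \eqref{sharp} to $\nabla(u_\eta-w)$ and the
second to $\nabla w$. Since \eqref{far} holds for all $x\in\R^d$, we find on
$Q_\rho$ that
$$(\nabla u_\eta)^\#\leq\M\big(\1_{B_{2\rho}}\abs{\nabla^2w}\big)+C\rho^{\eps-1}.$$
By \eqref{cacc} and the boundedness of $\M$ on $L^2$, the square of the left
side has integral at most $C\rho^{d+2\eps}\leq C\rho^{d+\eps}$ over $Q_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Constants may now depend on $\gamma$. By stopping and monotone convergence, we
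may assume that $X$ and $\hat X$ are bounded on $[-r,\tau]$. Take
$[S,T]\subset[0,T_0]$ and apply Lemma \ref{approx} to the components of $b$.
This gives $\R^d$-valued functions $u_\eta$. There is a $\delta_1\leq\delta_0$,
depending on the same data as $\delta_0$, such that
$\abs{\nabla u_\eta}\leq1/2$ whenever $T-S\leq\delta_1$. For such intervals we
prove
\begin{equation}\label{step}
\norm{Z^*(T)}_{L^\gamma}\leq C\norm{Z^*(S)}_{L^{2\gamma}}
\qquad\text{for all }\gamma\geq1.
\end{equation}
The theorem follows by iterating \eqref{step} over a partition of $[0,T_0]$.

Put $\Phi(t,x):=x+u_\eta(t,x)$ and $Y(t):=\Phi(t,X(t))-\Phi(t,\hat X(t))$, so
that $\abs{Z}\leq2\abs{Y}\leq3\abs{Z}$. The function
$e_\eta:=\Lo\Phi=\Lo u_\eta+b$ tends to zero in $L^q_p(S,T)$. By It\^o's formula,
for $S\leq t\leq T\wedge\tau$,
\begin{equation}\label{dY}
\dd Y(t)=\big(e_\eta(t,X(t))-e_\eta(t,\hat X(t))\big)\dd t+B(t)\dd t+\Sigma(t)\dd W(t),
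\end{equation}
where $D\Phi$ is the Jacobian matrix and
\begin{align*}
B(t)&:=D\Phi(t,X(t))V(t,X_t)-D\Phi(t,\hat X(t))V(t,\hat X_t),\\
\Sigma(t)&:=(D\Phi\,\sigma)(t,X(t))-(D\Phi\,\sigma)(t,\hat X(t)).
\end{align*}
Let $F:=\sigma^\#+(\nabla u_\eta)^\#$ and
$\Gamma(t):=F(t,X(t))+F(t,\hat X(t))$, and set
$$A(t):=\int_{S\wedge\tau}^{t\wedge\tau}\big(1+\abs{V(s,X_s)}^2+\Gamma(s)^2\big)\dd s.$$
By \eqref{sharp} and the maximal theorem, $\norm{\sigma^\#}\leq C$. So
\eqref{mor2} and Lemma \ref{energy} give $[F^2]\leq C$. Lemma \ref{exp} and the
Cauchy--Schwarz inequality then give
\begin{equation}\label{expA}
\E\,e^{\lambda A(T)}\leq C_\lambda\qquad\text{for all }\lambda>0,
\text{ uniformly in }\eta.
\end{equation}
Moreover, \eqref{lip} and \ref{C5} imply
$\abs{B}\leq C(1+\abs{V}\Gamma)Z^*$ and $\abs{\Sigma}\leq C\Gamma Z^*$. Thus
\begin{equation}\label{BS}
\abs{B}\dd t\leq CZ^*\dd A,\qquad\abs{\Sigma}^2\dd t\leq C(Z^*)^2\dd A.
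\end{equation}

For $\nu>0$ define
$$\tau_k:=\inf\{t\in[S,T]:A(t)\geq k\nu\}\wedge T,\qquad
z_k:=\norm{Z^*(\tau_k)}_{L^{2\gamma}}<\infty.$$
Let $o_\eta$ be the $L^{2\gamma}$-norm of
$\int_{S\wedge\tau}^{T\wedge\tau}(\abs{e_\eta(t,X(t))}+\abs{e_\eta(t,\hat X(t))})\dd t$.
By Corollary \ref{moments}, $o_\eta\to0$ as $\eta\to0$. Integrate \eqref{dY}
between $\tau_k$ and $\tau_{k+1}$, where $A$ grows by at most $\nu$. From
\eqref{BS} and the Burkholder--Davis--Gundy inequality we get
$$z_{k+1}\leq3z_k+2o_\eta+C(\nu+\nu^{1/2})z_{k+1}.$$
Fix $\nu$ with $C(\nu+\nu^{1/2})=1/2$. Then $z_{k+1}\leq6z_k+4o_\eta$, and hence
$z_k\leq6^k(z_0+o_\eta)$. On the event $\{k\nu\leq A(T)<(k+1)\nu\}$ we have
$\tau_{k+1}=T$. Therefore
$$\norm{Z^*(T)}_{L^\gamma}
\leq\sum_{k\geq0}z_{k+1}\,\Prob(A(T)\geq k\nu)^{1/(2\gamma)}\leq C(z_0+o_\eta),$$
where we used \eqref{expA} with $e^{\lambda\nu/(2\gamma)}=12$. Letting
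$\eta\to0$ proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p\geq2$]
Part (ii) is Theorem \ref{stab} with $\tau=T_0=T$. Local pathwise uniqueness
follows from the same theorem, applied to $\tau\wedge T_0$ after conditioning
on the event $\{\norm{\xi}_\infty\leq R\}\in\F_0$.

For bounded $\xi$, Theorem \ref{weak} and the Yamada--Watanabe theorem give a
strong solution on each $[0,T_0]$. By uniqueness these solutions are
consistent. Corollary \ref{moments} and Kolmogorov's criterion give the H\"older
continuity. For general $\xi$, use on each event
$\{k-1<\norm{\xi}_\infty\leq k\}$ the solution that starts from
$\xi\1_{\{\norm{\xi}_\infty\leq k\}}$.
\end{proof}

\appendix
\section{Appendices}
\subsection{Classical Results}\label{tools}
Besides the It\^o calculus (including Girsanov, Novikov and
Burkholder--Davis--Gundy) and Kolmogorov's criterion, Sections \ref{secex} and
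\ref{secuniq} use the following facts.
\begin{enumerate}
\item \emph{Morrey's inequality.} If $p>d$ and $\psi$ is continuous with
$\nabla\psi\in L^p(\R^d)$, then
$\abs{\psi(x)-\psi(y)}\leq C_{d,p}\norm{\nabla\psi}_p\abs{x-y}^{1-d/p}$.
\item \emph{Maximal theorem} \cite[Chapter I]{Stein}. The operator $\M$ is bounded
on $L^p(\R^d)$ for $p>1$.
\item \emph{Khas'minskii's lemma.} If $\chi\geq0$ is progressive and
$\E[\int_s^T\chi\dd t\,|\,\F_s]\leq1/2$ for all $s\in[S,T]$, then
$\E[\exp(\int_S^T\chi\dd t)\,|\,\F_S]\leq2$. Indeed, the $n$-th term of the
exponential series is the integral of $\chi(t_1)\cdots\chi(t_n)$ over
$t_1<\dots<t_n$, and successive conditioning bounds it by $2^{-n}$.
\item \emph{Skorokhod's theorem} \cite[Theorems 21.7 and 21.9]{Kallenberg}. If
$\sigma$ is bounded, measurable and continuous in $x$, then
$\mathrm{d}X=\sigma(t,X(t))\dd W$ has a weak solution for every initial law.
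\item \emph{Yamada--Watanabe theorem} \cite{YW}; see \cite{Kurtz} for a form that
covers delay equations. If weak existence and pathwise uniqueness hold for an
initial law, then each $\xi$ with this law admits a solution adapted to the
completed filtration of $\xi$ and $W$.
\end{enumerate}

\subsection{The Case $d=1$ and $p<2$}\label{corner}
Lemmas \ref{heat}--\ref{exp} and Corollary \ref{moments} hold for all $p>1$.
In this subsection we also quote three further classical results.
\begin{enumerate}
\item[6.] \emph{Fefferman--Stein inequality} \cite{FS}. The maximal operator in
the time variable is bounded on $L^q(\R;L^p(\R))$ for $1<p,q<\infty$.
\item[7.] \emph{Le Gall's criterion} \cite[Lemma IX.3.3]{RY}. Let $\omega>0$ be
Borel on $(0,\infty)$ with $\int_{0+}\mathrm{d}y/\omega(y)=\infty$. A continuous
semimartingale $Y$ with
$\int\1_{Y>0}\,\omega(Y)^{-1}\dd\langle Y\rangle<\infty$ has vanishing local
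time at zero.
\item[8.] \emph{Lenglart's inequality} \cite[Proposition IV.4.7]{RY}. Let
$0\leq N\leq A+M$ be continuous and adapted, with $A$ non-decreasing and $M$ a
local martingale starting at zero. Then
$\E\sup N^{1/2}\leq3\,\E\sup A^{1/2}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}(i) for $d=1$ and $p<2$]
As before, it suffices to prove weak existence and pathwise uniqueness up to
time $T_0$ for bounded initial data.

\emph{Existence.} Theorem \ref{weak} gives solutions $X^n$ for the bounded drifts
$b_n:=b\1_{\{\abs{b}\leq n\}}$. Corollary \ref{moments} holds uniformly in $n$.
So the laws are tight, and by Skorokhod's representation we may assume that
$X^n\to X$ uniformly a.s. The bound
$\E\int_0^{T_0}\abs{f(t,X(t))}\dd t\leq C\norm{f}$ passes to the limit for
continuous $f$ with compact support, and then extends to all Borel $f$.
Approximating $b$ in $L^q_p$ by such functions, we get
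$$\E\int_0^{T_0}\abs{b_n(t,X^n(t))-b(t,X(t))}\dd t\to0.$$
Since $V(t,\cdot)$ and $\sigma(t,\cdot)$ are continuous and all moments are
uniformly bounded, $X$ solves the martingale problem for \eqref{deq}. Hence it
is a weak solution.

\emph{Uniqueness.} We keep the notation of the proof of Theorem \ref{stab}, with
$X$ and $\hat X$ bounded. Assume inductively that $Z^*(S)=0$. As $\eta\to0$,
$u_\eta$ and $\partial_xu_\eta$ converge pointwise and boundedly to
$u:=U_0\varphi$ and $\partial_xu$. So \eqref{dY} holds for $\Phi=x+u$, without
the error term. With $\theta=t-s$, \eqref{kernel} gives
$$\abs{\partial_xk_0(s,x;t,z)-\partial_xk_0(s,y;t,z)}
\leq C\min\Big(\frac{\abs{x-y}}\theta,\frac1{\sqrt\theta}\Big)
\big(G_{2\theta}(x-z)+G_{2\theta}(y-z)\big).$$
The minimum decreases in $\theta$. Its integral over $(0,1)$ is at most
$C\omega(\abs{x-y})$, where $\omega(y):=y\log(3+1/y)$ is increasing. Since
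$P_{2\theta}\abs{\psi}\leq\M\abs{\psi}$, it follows with \eqref{lip} that
$$\abs{\partial_xu(s,x)-\partial_xu(s,y)}+\abs{\sigma(s,x)-\sigma(s,y)}
\leq C\omega(\abs{x-y})\big(F(s,x)+F(s,y)\big),$$
where now
$$F(s,x):=\sigma^\#(s,x)+\sup_{\theta>0}\frac1\theta
\int_s^{s+\theta}\M\abs{\varphi(t)}(x)\dd t.$$
By facts 2 and 6, $F\in L^q_p$. Define $\Gamma$ from $F$ as before. Then
$A(t):=\int_{S\wedge\tau}^{t\wedge\tau}(1+\Gamma)\dd s$ is finite by Corollary
\ref{moments}.

Put $Y^*(t):=\sup_{S\leq s\leq t\wedge\tau}\abs{Y(s)}$, with
$\sup\emptyset=0$. As $V(t,X_t)$ and $\Sigma$ are bounded, we have
$$\abs{B}\dd t\leq C\omega(Y^*)\dd A,\qquad
\Sigma^2\dd t\leq C\omega(\abs{Y})\dd A,$$
where $C$ may now depend on the bound for $X$. By fact 7 and Tanaka's formula,
$\mathrm{d}\abs{Y}=\operatorname{sgn}(Y)\dd Y$.

Let $n\geq1$ and $c:=100^{-n}$, so that $\omega(y)\leq5n(y+c)$ for all $y$. Let
$\tau_k$ be the time at which $A$ reaches $k\nu/n$, capped at $T$, and put
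$y_k:=\E(Y^*(\tau_k)+c)^{1/2}$. Fact 8 on $[\tau_k,\tau_{k+1}]$ gives
$$y_{k+1}\leq4y_k+C\nu^{1/2}y_{k+1}.$$
For a small $\nu$, independent of $n$, we obtain $y_n\leq8^ny_0=(8/10)^n$. The
time $\tau_n$ does not depend on $n$, so $Y=0$ until $A$ reaches $\nu$.
Repeating the argument from that time on, we arrive at $Z^*(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The conditions hold because
$\abs{\sigma'(x)}=\frac12\abs{x}^{-1/2}\1_{\abs{x}<1}$ lies in $L^p$ for $p<2$.
By Jensen's inequality it suffices to treat $\gamma=1$.

Let $z\to0$ along the sequence $4^{-n}$. The process $D:=(X^z-X^0)/z$ is a
martingale with $D(0)=1$. It is non-negative, because solutions that meet stay
together. By Doob's inequality and the Borel--Cantelli lemma, $X^z\to X^0$
uniformly on $[0,r]$ almost surely.

We have $\mathrm{d}D=D\vartheta\dd W$, where $\vartheta$ is the difference
quotient of $\sigma$ between $X^0$ and $X^z$, read as $\sigma'(X^0)$ when the
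two agree. Put $I_z:=\int_0^r\vartheta^2\dd t$. Fatou's lemma gives
$$\liminf_{z\to0}I_z\geq\frac14\int_0^r\frac{\1_{\abs{X^0(t)}<1}}{\abs{X^0(t)}}\dd t
=\infty\quad\text{a.s.}$$
The integral diverges because $X^0$ is a Brownian motion run at a speed between
$1$ and $4$, and Brownian local time is continuous and positive at the origin.

Until $D$ vanishes, $D^{1/2}\exp(\frac18\int_0^\cdot\vartheta^2\dd t)$ is a
positive local martingale. Hence $\E[D(r)^{1/2}e^{I_z/8};D(r)>0]\leq1$, and so
$D(r)\to0$ in probability. Let $D^*:=\sup_{t\leq r}D(t)$ and $y>1$. Stopping $D$
at the level $y$ gives
$$1\leq y\,\Prob(D^*\geq y)+\E[D(r)\wedge y].$$
Thus $\liminf_z\Prob(D^*\geq y)\geq1/y$. Integrating over $y$ and using Fatou's
lemma, we find $z^{-1}\E\norm{X^z_r-X^0_r}_\infty=\E D^*\to\infty$.
\end{proof}

\end{document}
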